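\documentclass{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title{A direct construction of complete 3D Ricci flows with nonnegative Ricci curvature and slowly decaying volume ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Martens (2023) proved that a complete 3-manifold of nonnegative Ricci curvature is the initial value of a complete short-time Ricci flow if its volume ratio decays slowly enough at infinity. Their argument relies on singular Ricci flows and on pseudolocality theorems for them. We give a short proof that uses neither, and we obtain a solution for all time. A single estimate, which improves a local curvature bound $a/t$ by a fixed factor, both constructs flows on large balls and controls their limit. The noncollapsing it requires comes from averaging the second variation inequality over pairs of points.
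\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{H1} deforms a Riemannian manifold $(M,g_0)$ according to
\begin{equation}\label{RF}
\left\{
\begin{aligned}
\frac{\partial g}{\partial t}&=-2\Ric(g),\\
g(0)&=g_0.
\end{aligned}
\right.
\end{equation}
A complete solution exists for a short time if $M$ is closed \cite{H1}, and more generally if $g_0$ is complete with bounded curvature, by Shi \cite{Shi}. In dimension three a sign condition is expected to do the work of the curvature bound.

\begin{conjecture}\label{conj}
Every complete noncompact $(M^3,g_0)$ with $\Ric(g_0)\geq0$ admits a short-time solution of \eqref{RF} by complete metrics of nonnegative Ricci curvature.
\end{conjecture}

The case of nonnegative sectional curvature is due to Cabezas-Rivas and Wilking \cite{CRW}. The case where the volumes of unit balls are bounded away from zero follows from work of Hochard \cite{Ho} and Chen, Xu and Zhang \cite{CXZ}; see also Simon and Topping \cite{ST2}. Using the singular Ricci flows of Kleiner and Lott \cite{KL}, which arise as limits of Perelman's flows with surgery, Lai \cite{Lai} obtained every assertion of Conjecture \ref{conj} except completeness. Chau and Martens \cite[Theorem 1.1]{CM} then showed that Lai's solution is complete for a short time when the volume ratio of $g_0$ decays slowly. To do so they used Lai's pseudolocality theorem to carry the proof of the main theorem of \cite{ST1} over to singular flows.

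We prove their theorem directly, and with no restriction on time.

\begin{theorem}\label{main}
There is a function $f:\mathbb R^+\to\mathbb R^+$, tending to $0$ at infinity, with the following property. Let $(M^3,g_0)$ be complete with $\Ric(g_0)\geq0$, and suppose that some $p\in M$ satisfies
\begin{equation}\label{hyp}
\Vol_{g_0}B_{g_0}(p,R)\geq f(R)R^3\quad\text{for all sufficiently large }R.
\end{equation}
Then \eqref{RF} has a smooth solution on $M\times[0,\infty)$ such that every $g(t)$ is complete and $\Ric(g(t))\geq0$.
\end{theorem}

As in \cite{CM}, the function $f$ is universal but not explicit. The second theorem of \cite{CM}, on compactly supported perturbations, is a separate result that we do not treat.

Here is an outline of the proof, which occupies \S3. Consider a flow on a large ball with $|\Rm|\leq a/t$. A maximum principle keeps its Ricci curvature almost nonnegative. The integral of $\Ric$ along a minimizing geodesic is $O(\sqrt{a/t})$, and averaging over the endpoints gives a bound of the same order for the integral of the scalar curvature over a noncollapsed ball. This bound is integrable in time, so little volume is lost (Lemma \ref{volume}). It follows that for large $a$ the curvature bound improves to $\epsilon a/t$ away from the boundary (Proposition \ref{improve}). Otherwise a blow-up would give a nonflat ancient solution of Euclidean volume growth, which Perelman ruled out. Since we ask only for a fixed factor $\epsilon$, the assumed bound already controls the blow-up and no point picking is needed.

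We use the improvement twice. Iterated forward in time, it lets us keep restarting the flow with Shi's theorem. Iterated inward in space, it lowers $a$ on each fixed ball to a value independent of the ball we started from. The local flows therefore subconverge, and the same bounds make the limit complete.

Several of these ideas come from earlier work. The restarting scheme is that of Hochard \cite{Ho} and Simon and Topping \cite{ST2}, and Corollary \ref{exist} reproves the case of their local existence theorem that we need. Deducing curvature bounds from volume bounds by blow-up goes back to \cite[\S11]{P}; see also \cite{Si} and \cite[Lemma 2.1]{ST1}. McLeod and Topping \cite{McT} improve curvature constants on nested balls, and Lee and Topping \cite{LT} obtain immortal flows from local flows at large scales. Lemma \ref{volume} takes the place of \cite[Lemma 2.3]{ST1}, and its averaging is in the spirit of Green's inequality \cite{G} and the segment inequality \cite{CC}. What we add is the proof of that lemma, the fixed-factor form of the improvement, and the resulting route to Theorem \ref{main}, which needs no surgery, singular flows, pseudolocality or theory of Ricci limit spaces.

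\section{Preliminaries}

Throughout, $(M^3,g_0)$ is connected and complete with $\Ric(g_0)\geq0$. Let $a\geq1$ be an integer and $U\subset M$ a connected open set. An \emph{$a$-flow} on $U\times[0,T]$ is a smooth, possibly incomplete, solution of \eqref{RF} on that set which has bounded curvature and satisfies
\[
|\Rm|\leq a/t\quad\text{for }t>0.
\]
This notion is invariant under parabolic rescaling. We write $d_t$, $B_t$ and $\Vol_t$ for distance, open balls and volume in $(U,g(t))$, except that $B_0$ always denotes a ball of $(M,g_0)$. Balls of nonpositive radius are empty. We put $\Box=\partial_t-\Delta_{g(t)}$ and denote scalar curvature by $\scal$.

Besides volume comparison, Shi's derivative estimates and Hamilton's compactness theorem, we quote three results. The first collects consequences of the second variation formula; see \cite[\S17]{H2}, \cite[Lemma 8.3]{P} and \cite[\S3]{ST1}.

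\begin{proposition}[Distance distortion]\label{dist}
There is a universal $\beta\geq1$ such that every $a$-flow on $U\times[0,T]$ has the following properties for $t\in(0,T]$.
\begin{enumerate}
\item Every unit speed minimizing geodesic $\gamma$ of $g(t)$ satisfies $\int_\gamma\Ric(\gamma',\gamma')\leq\beta\sqrt{a/t}$.
\item If $B_0(x,r)\Subset U$, then $B_t(x,r-\beta\sqrt{at})\subset B_0(x,r)$.
\item At points of the smaller ball in (2) where $d_t(x,\cdot)>\sqrt t$, we have $\Box\big(d_t(x,\cdot)+\beta\sqrt{at}\big)\geq0$ in the barrier sense.
\end{enumerate}
\end{proposition}

The second is Shi's existence theorem \cite{Shi}, applied after Hochard's conformal change near the boundary \cite{Ho}. This form of it is \cite[Proposition 4.2]{LT}.

\begin{theorem}[Flowing a region of bounded curvature]\label{shi}
There is a universal $\Lambda\geq1$ with the following property. If $(N^3,h)$ is a possibly incomplete Riemannian manifold with $|\Rm|\leq K$, where $K>0$, then on $\{x\in N:B_h(x,K^{-1/2})\Subset N\}$ there is a smooth Ricci flow starting from $h$, defined for $0\leq t\leq1/(\Lambda K)$, with $|\Rm|\leq\Lambda K$.
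\end{theorem}

The third is \cite[Proposition 11.4]{P}. The hypotheses made there, nonnegative curvature operator and noncollapsing at all scales, follow in our setting from Hamilton--Ivey pinching \cite{H2} and Bishop--Gromov comparison.

\begin{theorem}[Ancient solutions of Euclidean volume growth]\label{ancient}
Let $g(t)$, $t\leq0$, be a complete 3D Ricci flow of bounded curvature. If there are a point $x$ and $\kappa>0$ with $\Vol_{g(t)}B_{g(t)}(x,r)\geq\kappa r^3$ for all $r>0$ and $t\leq0$, then the flow is flat.
\end{theorem}

We also need two cases of the local maximum principle of Lee and Tam \cite[Theorem 1.1]{LTam}. The second is a variant of \cite[Theorem 3.1]{Ch}. We include a condensed version of Lee and Tam's argument.

\begin{lemma}\label{mp}
For each $a$ there is $\tau_a\in(0,a^{-3}]$, depending only on $a$ and with $\beta\sqrt{a\tau_a}\leq1/5$, such that the following holds. For an $a$-flow on $U\times[0,T]$, a ball $B_0(x,1)\Subset U$ and $t\leq\min(T,\tau_a)$,
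\begin{enumerate}
\item $\Ric(x,t)\geq-t\,g(x,t)$;
\item if $|\Rm(g_0)|\leq K$ on $B_0(x,1)$ and $t\leq1/(16K)$, then $|\Rm|(x,t)\leq2K+t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $T\leq\tau_a$, and in (2) also $T\leq1/(16K)$. Let $\lambda_1\leq\lambda_2\leq\lambda_3$ be the Ricci eigenvalues, so that $|\lambda_i|\leq2|\Rm|$. The evolution equations of \cite{H1} give
\[
\Box\lambda_1\geq(\lambda_2+\lambda_3)\lambda_1+(\lambda_2-\lambda_3)^2,\qquad \Box|\Rm|\leq8|\Rm|^2,
\]
the first in the barrier sense and the second where $\Rm\neq0$. For (1) put $u=-\lambda_1$. For (2) put $u=|\Rm|-h$, where $h=K/(1-8Kt)\leq 2K$ solves $h'=8h^2$. In both cases $u(\cdot,0)\leq0$ on $B_0(x,1)$, and
\[
u\leq2|\Rm|,\qquad \Box u\leq16|\Rm|\,u\quad\text{where }u>0.
\]
We must show that $u(x,t)\leq t$.

Let $\rho=d_t(x,\cdot)+\beta\sqrt{at}$ and $\phi=\max\{0,1-(2\rho-1)_+^3\}$. Then $\phi(x,t)=1$, and $\rho\geq1/2$ implies $d_t(x,\cdot)>\sqrt t$. By Proposition \ref{dist}, $\phi$ vanishes outside $B_0(x,1)$, and where $\phi>0$ we have $|\nabla\phi|\leq6$ and $\Box\phi\leq24$ in the barrier sense. Let $s=t+\delta$, with $\delta>0$ so small that $s|\Rm|\leq2a$, and set
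\[
G=\phi^ku/s^m,\qquad m=32a+1,\quad k=2m+2.
\]
If $G$ is positive somewhere, it attains its maximum at a point of $B_0(x,1)\times(0,T]$. Passing to barriers, we may compute there as though $u$ and $\phi$ were smooth. Since $\nabla\log u=-k\nabla\log\phi$ at this point,
\[
0\leq\Box\log G=k\frac{\Box\phi}{\phi}+(k+k^2)\frac{|\nabla\phi|^2}{\phi^2}+\frac{\Box u}{u}-\frac ms\leq\frac{100k^2}{\phi^2}-\frac1s.
\]
Hence $\phi^k\leq(10k)^ks^{m+1}$ there, and $\max G\leq(10k)^ksu\leq4a(10k)^k$. Letting $\delta\to0$ gives $u(x,t)\leq4a(10k)^kt^m$, which is at most $t$ if $\tau_a$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that an $a$-flow loses little volume in a short time.

\begin{lemma}\label{volume}
There is a universal $C$ with the following property. For an $a$-flow on $U\times[0,T]$, a ball $B_0(x,6)\Subset U$ and $t\leq\min(T,\tau_a)$, we have $B_t(x,3)\Subset U$, $\Ric(g(t))\geq-g(t)$ on $B_t(x,3)$, and
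\begin{equation}\label{vol}
\big(\Vol_tB_t(x,3)\big)^4\geq\big(\Vol_0B_0(x,1)\big)^4-C\sqrt{at}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=B_0(x,1)$ and $V(t)=\Vol_t\Omega$. By Lemma \ref{mp}(1), the tensor $S=\Ric+g$ is nonnegative on $B_0(x,5)$ up to time $\min(T,\tau_a)$. Lengths of curves in $\Omega$ therefore grow by a factor of at most $e^t<3/2$. Together with Proposition \ref{dist}(2) this gives
\begin{equation}\label{nest}
\Omega\subset B_t(y,3)\subset B_0(y,4)\subset B_0(x,5)\quad\text{for all }y\in\Omega.
\end{equation}
So it remains to prove that $V(t)^4\geq V(0)^4-C\sqrt{at}$.

Fix $t>0$ and work with the metric $g(t)$. By \eqref{nest}, any $y,z\in\Omega$ are joined by a minimizing geodesic of length less than $3$ inside $B_0(x,5)$. For almost every pair it is unique, and we let $w=w(y,z)\in T_zM$ be its unit tangent at $z$. By Bishop's inequality, the volume element in polar coordinates about any point of $\Omega$ is at most $J\,dr\,d\theta$ for $r<3$ and before the cut locus, where $J$ is universal. We estimate
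\[
I=\int_\Omega\int_\Omega S_z(w,w)\,dy\,dz
\]
in two ways.

First fix $y$ and integrate over $z$ in polar coordinates about $y$. Since $S\geq0$, Proposition \ref{dist}(1) bounds this integral by $4\pi J(\beta\sqrt{a/t}+3)$. As $V\leq12\pi J$ and $a/t\geq1$, we obtain $I\leq C_1\sqrt{a/t}$ with $C_1$ universal.

Now fix $z$, and let $e$ be a unit eigenvector for the largest eigenvalue $\mu$ of $S_z$. Then $\mu\geq\scal(z)/3$ and $S_z(w,w)\geq\mu\langle w,e\rangle^2\geq0$. The band $|\langle\,\cdot\,,e\rangle|\leq\delta$ in the unit sphere has area at most $4\pi\delta$. By polar coordinates about $z$, the points $y\in\Omega$ for which $w$ lies in this band have volume at most $12\pi J\delta$. We choose $\delta=V/(24\pi J)$, so that the other points have volume at least $V/2$. Then
\[
\int_\Omega S_z(w,w)\,dy\geq\mu\,\delta^2\,\frac V2\geq c\,V^3\scal(z)
\]
with $c>0$ universal.

Integrating over $z$ and using $V'=-\int_\Omega\scal$, we arrive at
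\[
-c\,V^3V'\leq I\leq C_1\sqrt{a/t}.
\]
Integration in time gives \eqref{vol}.
\end{proof}

For the main estimate, set $\epsilon=1/(2\Lambda)\leq1/2$ and $L_a=6/\sqrt{\tau_a}$.

\begin{proposition}\label{improve}
There is a universal sequence of positive numbers $v_a\to0$ with the following property. If $\Vol_0B_0(p,R)\geq v_aR^3$, then every $a$-flow on $B_0(p,R)\times[0,T]$ satisfies
\[
|\Rm|\leq\frac{\epsilon a}{t}\quad\text{on }B_0(p,R-L_a\sqrt T)\times(0,T].
\]
\end{proposition}

\begin{proof}
Call $v>0$ \emph{good for $a$} if the assertion holds with $v$ in place of $v_a$, for all $(M,g_0)$, $p$, $R$ and $T$. Every $v>4\pi/3$ is good vacuously, and any number larger than a good one is good. We may thus take $v_a=1/a+\inf\{v:v\text{ is good for }a\}$. To see that $v_a\to0$, it suffices to show that each fixed $v>0$ is good for all large $a$.

If not, there are counterexamples $g_i(t)$ with $a_i\to\infty$, and points $(x_i,t_i)$ in the indicated regions at which $|\Rm|>\epsilon a_i/t_i$. Rescale each so that $T=\tau_{a_i}$. We omit the index $i$ from $p$, $R$ and the balls. Now $x_i\in B_0(p,R-6)$, so $B_0(x_i,6)\Subset B_0(p,R)$, and Bishop--Gromov comparison gives
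\[
\Vol_0B_0(x_i,1)\geq\frac{\Vol_0B_0(x_i,2R)}{(2R)^3}\geq\frac v8.
\]
Since $\sqrt{a_i\tau_{a_i}}\leq1/a_i\to0$, Lemma \ref{volume} shows that for large $i$ and all $t\leq t_i$ the relatively compact ball $B_t(x_i,3)$ has volume at least $v/16$ and Ricci curvature at least $-1$. By Bishop--Gromov again there is $\kappa=\kappa(v)>0$ such that
\begin{equation}\label{kappa}
\Vol_tB_t(x_i,r)\geq\kappa r^3\quad\text{for }r\leq3,\ t\leq t_i.
\end{equation}

Let $Q_i=a_i/t_i\to\infty$ and $\tilde g_i(s)=Q_i\,g_i(t_i+s/Q_i)$ for $-a_i/2\leq s\leq0$. These flows have $|\Rm|\leq2$ everywhere and $|\Rm|(x_i,0)>\epsilon$. Their balls about $x_i$ of radius up to $3\sqrt{Q_i}$ are relatively compact and have volume ratio at least $\kappa$. By Hamilton's compactness theorem, in the local form given in \cite[Chapter 5]{MT}, a subsequence based at $x_i$ converges to a complete nonflat ancient flow of bounded curvature. The limit satisfies the volume bound in \eqref{kappa} for all radii and all times, contradicting Theorem \ref{ancient}.
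\end{proof}

By Bishop--Gromov, the volume hypothesis of Proposition \ref{improve} passes from $R$ to every smaller radius. We use this below without comment.

\begin{corollary}\label{exist}
For each $a$ there is $D_a>0$, depending only on $a$, such that if $\Vol_0B_0(p,R)\geq v_aR^3$, then for every $T>0$ there is an $a$-flow on $B_0(p,R-D_a\sqrt T)\times[0,T]$.
\end{corollary}

\begin{proof}
Let $E=\sqrt{2\Lambda}+\beta\sqrt a$, and define $D_a$ by $D_a(\sqrt{1+1/a}-1)=L_a+E$. If $K_0\geq1$ bounds $|\Rm(g_0)|$ on $B_0(p,R+1)$, then Theorem \ref{shi} proves the assertion for all $T\leq1/(\Lambda K_0)$. It is therefore enough to pass from $T$ to $T'=(1+1/a)T$, and we may assume $R>D_a\sqrt{T'}$.

Take an $a$-flow on $B_0(p,R-D_a\sqrt T)\times[0,T]$. By Proposition \ref{improve},
\[
|\Rm(g(T))|\leq K:=\frac{a}{2\Lambda T}\quad\text{on }N=B_0\big(p,R-(D_a+L_a)\sqrt T\big).
\]
Let $N'=B_0(p,R-D_a\sqrt{T'})$, whose radius is smaller than that of $N$ by $E\sqrt T$. Since $K^{-1/2}\leq\sqrt{2\Lambda T}$, Proposition \ref{dist}(2) gives
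\[
B_T(x,K^{-1/2})\subset B_0(x,E\sqrt T)\Subset N\quad\text{for }x\in N'.
\]
Theorem \ref{shi}, applied to $(N,g(T))$, now continues the flow on $N'$ for a time $2T/a\geq T'-T$. For $T\leq t\leq T'\leq2T$ the continuation has $|\Rm|\leq a/(2T)\leq a/t$. The two pieces join smoothly, because the equation determines all time derivatives at time $T$ from $g(T)$. So we have an $a$-flow on $N'\times[0,T']$.
\end{proof}

We can now prove Theorem \ref{main}. Define
\[
R_0=0,\qquad R_a=R_{a-1}+(L_a+D_a)\sqrt a,\qquad f(R)=v_a\quad\text{for }R_{a-1}<R\leq R_a.
\]
Then $R_a\geq a$, and $f$ is a universal positive function tending to $0$. If \eqref{hyp} holds, there is $a_0\geq1$ such that $\Vol_0B_0(p,R_a)\geq v_aR_a^3$ for all $a\geq a_0$.

\medskip
\noindent\emph{Local flows.} For $a>a_0$ we have $\epsilon a\leq a-1$. So by Proposition \ref{improve}, every $a$-flow on $B_0(p,R_{a-1}+L_a\sqrt a)\times[0,a]$ restricts to an $(a-1)$-flow on $B_0(p,R_{a-1})\times[0,a-1]$. For each $k>a_0$, Corollary \ref{exist} with $R=R_k$ and $a=T=k$ provides a $k$-flow $g_k$ on $B_0(p,R_{k-1}+L_k\sqrt k)\times[0,k]$. Applying the restriction statement for $a=k,k-1,\dots,a_0+1$ in turn, we obtain
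\begin{equation}\label{bounds}
|\Rm(g_k(t))|\leq\frac at\quad\text{on }B_0(p,R_a)\times(0,a],\qquad\text{whenever }a_0\leq a<k.
\end{equation}

\medskip
\noindent\emph{Convergence.} Fix $a\geq a_0$, let $K>0$ bound $|\Rm(g_0)|$ on $B_0(p,R_a)$, and let $t_*=\min(\tau_a,1/(16K))$. Using Lemma \ref{mp}(2) before time $t_*$ and \eqref{bounds} afterwards, we get
\[
|\Rm(g_k(t))|\leq\max(2K+1,\,a/t_*)\quad\text{on }B_0(p,R_a-1)\times[0,a]
\]
for all $k>a$. All these flows start from the same smooth metric. Shi's local estimates, in the version valid up to the initial time \cite[Chapter 3]{MT}, then bound every derivative of curvature on compact subsets of $M\times[0,\infty)$, uniformly for large $k$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^\infty_{loc}(M\times[0,\infty))$ to a solution $g(t)$ of \eqref{RF}. By \eqref{bounds}, it is an $a$-flow on $B_0(p,R_a)\times[0,a]$ for every $a\geq a_0$.

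\medskip
\noindent\emph{Completeness.} Fix $t>0$. For $a\geq\max(a_0,t)$, Proposition \ref{dist}(2) gives
\[
B_t(p,R_a-1-\beta\sqrt{at})\subset B_0(p,R_a-1).
\]
The ball on the left is relatively compact in $B_0(p,R_a)$, so it is also the ball of that radius in $(M,g(t))$. Since $R_a\geq a$, its radius tends to infinity with $a$. Thus all $g(t)$-balls about $p$ are relatively compact, and $g(t)$ is complete.

\medskip
\noindent\emph{Nonnegative Ricci curvature.} Fix $(x,t)$ and let $r_a=\sqrt{a/\tau_a}$, so that $r_a\to\infty$ and $r_a\leq R_a/6$. For large $a$ we have $B_0(x,r_a)\Subset B_0(p,R_a)$ and $t\leq a=\tau_ar_a^2$. Lemma \ref{mp}(1), applied after rescaling $r_a$ to $1$, gives $\Ric(x,t)\geq-t\,r_a^{-4}g(x,t)$. Letting $a\to\infty$ shows that $\Ric(x,t)\geq0$, and Theorem \ref{main} follows.\qed

\end{document}
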